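\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Lines and endomorphisms of rank one Gorenstein del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
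Joshi and Totaro showed that the rank one Gorenstein del Pezzo surfaces
with an endomorphism of degree $>1$ are exactly those obtained from a
toric surface as the quotient by a finite group which preserves the open
torus and acts freely in codimension one. We give a short proof, by
applying the Riemann--Hurwitz formula over a rational curve of
anticanonical degree one.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective variety. One calls a surjective morphism
$f\colon X\to X$ \textit{int-amplified} when $f^*A-A$ is ample for some
ample Cartier divisor $A$. In Picard rank $1$ this just says that
$\deg f>1$.

The power maps of toric varieties are the standard examples, and Meng and
Zhong \cite[Question 1.2]{MengZhong} ask whether any other smooth
rationally connected variety has such a map. For surfaces none does
\cite{Nakayama02}. Among singular surfaces one must also allow
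\textit{toric quotients}, by which we mean quotients of a toric surface by
a finite group that acts freely in codimension one and preserves the open
torus. Many del Pezzo surfaces that are not toric quotients contain a
curve of the following kind.

\begin{example}\label{ex}
The sextic $S'(E_8)=\{x^5y+x^4z+z^3+w^2=0\}\subset\P(1,1,2,3)$ has a
single singular point $p$. The curve $C=\{x=0\}$ satisfies $-K\cdot C=1$
and $C-\{p\}\cong\A^1$. Let $f$ be a finite endomorphism with ramification
divisor $R_f$, and let $\Gamma$ be a curve mapping onto $C$ with degree
$k$. Then
\[ R_f\cdot\Gamma=k+K\cdot\Gamma . \]
But a connected cover of $\A^1$ of degree $k$ has total ramification at
least $k-1$. This suggests that $-K\cdot\Gamma=1$, however large the
degree of $f$. We prove it in Lemma \ref{key}.
\end{example}

Nakayama \cite[Theorem 1.3]{Nakayama} classified the normal projective
surfaces with an endomorphism of degree $>1$, apart from klt del Pezzo
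surfaces of rank $1$. Joshi \cite[Theorem 1.2]{Joshi} settled the
Gorenstein ones other than $S'(E_8)$. He goes through their
classification, using Bott vanishing \cite{KT}, Riemann--Roch calculations
by computer, lifts of endomorphisms to covers, and Nakayama's theorem in
higher rank. Totaro \cite{Totaro} then excluded $S'(E_8)$ by a Chern
number inequality on Deligne--Mumford stacks. This article proves their
combined result without any of these tools.

\begin{theorem}[Joshi, Totaro]\label{main}
Over an algebraically closed field of characteristic zero, a Gorenstein
del Pezzo surface of Picard rank $1$ has an int-amplified endomorphism if
and only if it is a toric quotient.
\end{theorem}

The torsion in the class group of the surface $X$ defines an abelian cover
$Y\to X$. In Section \ref{sec:toric} we see that $Y$ is toric, and $X$ a
toric quotient, when $K_Y^2\geq7$ and in two cases with $K_Y^2=6$. Section
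\ref{sec:RH} turns Example \ref{ex} into an obstruction to endomorphisms,
and Section \ref{sec:find} shows that it applies in every other case. The
surface $S'(E_8)$ needs no separate treatment.

Several ingredients have precedents. Amerik \cite{Amerik} used inverse
images of lines to study maps onto Fano threefolds. Our lines play the
role of the negative curves in \cite{Nakayama02}, from which we take the
passage from finiteness to total invariance. Treating a singular curve one
branch at a time follows Nori \cite{Nori}. The covers, lattices and
elliptic pencils are standard tools for these surfaces \cite{MZ,GPZ}.

Both conditions in Theorem \ref{main} are unchanged by an extension of
algebraically closed fields, as one sees by spreading out and
specializing. We therefore work over $\C$.

\section{Preliminaries}

Throughout, $X$ is a Gorenstein del Pezzo surface of Picard rank $1$; so
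$X$ has Du Val singularities and $-K_X$ is an ample Cartier divisor. Let
$X^0$ be its smooth locus, $\pi\colon\Xt\to X$ its minimal resolution, and
$d=K_X^2$. The \textit{degree} of a divisor $D$ on $X$ or $\Xt$ is
$-K\cdot D$. Curves are irreducible and reduced, and a \textit{line} is a
rational curve of degree $1$ on $X$, possibly singular.

We use the following classical facts \cite[Chapter 8]{Dolgachev}. The
minimal resolution of a Gorenstein del Pezzo surface of any rank is
$\P^1\times\P^1$, the Hirzebruch surface $\F_2$, or a blowup of $\P^2$ at
$9-K^2$ possibly infinitely near points. It has finitely many
$(-1)$-curves, and its curves of degree $0$ are the exceptional
$(-2)$-curves.

Suppose $d\leq6$. Put $r=9-d$, and let $H,E_1,\dots,E_r$ be the usual
basis of $\Pic\Xt$. The lattice $\Lambda=K_{\Xt}^\perp$ is a root lattice
of discriminant $d$, with simple roots
\begin{equation}\label{base}
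H-E_1-E_2-E_3,\quad E_1-E_2,\quad\dots,\quad E_{r-1}-E_r .
\end{equation}
It is irreducible if $d\leq5$. Since $X$ has rank $1$, there are $r$
curves contracted by $\pi$. They span a sublattice $N\subset\Lambda$ of
finite index, with one irreducible summand for each singular point.

For any $d$, let $t$ be the order of the torsion subgroup of $\Cl X$. When
$d\leq6$ we have $\Cl X=\Pic\Xt/N$, with torsion subgroup $\Lambda/N$, so
\begin{equation}\label{disc}
\disc N=dt^2 .
\end{equation}

If $d=1$, then $|-K_X|$ is a pencil of curves of arithmetic genus $1$ with
smooth general member and a single base point, which lies in $X^0$.
Blowing up that point on $\Xt$ gives a relatively minimal rational
elliptic surface, and blowing it up on $X$ gives the Weierstrass model.

\begin{lemma}\label{hodge}
The surface $X$ contains finitely many lines. If $d\geq2$, every divisor
$D$ of degree $1$ on $\Xt$ has $D^2\leq0$, and every curve of degree $1$
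on $\Xt$ is a $(-1)$-curve.
\end{lemma}
\begin{proof}
By the Hodge index theorem, a divisor $D$ of degree $1$ has $D^2\leq1/d$,
with equality only if $dD\equiv-K_{\Xt}$. A curve $L$ of degree $1$ has
$L^2=2p_a(L)-1$. So either $L$ is a $(-1)$-curve, or $d=1$ and $L$ belongs
to the anticanonical pencil, which has finitely many rational members.
\end{proof}

\begin{definition}
A line $C$ is \textit{special} if its normalization $\nu\colon\P^1\to C$
restricts, for a suitable coordinate on $\P^1$, to a map $\A^1\to X^0$
with nowhere vanishing derivative. We need two kinds of special lines. A
line has \textit{affine type} if the complement of one of its points lies
in $X^0$ and is isomorphic to $\A^1$. When $d=1$, a line has \textit{nodal
type} if it is a nodal member of $|-K_X|$ contained in $X^0$.
\end{definition}

\section{Toric quotients}\label{sec:toric}

The ``if'' part of Theorem \ref{main} is due to Nakayama
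\cite[Lemma 2.6]{NakayamaStruct}. We include a proof.

\begin{proposition}\label{easy}
A toric quotient $Y/G$ has an endomorphism of degree $>1$.
\end{proposition}
\begin{proof}
Each $\sigma\in G$ acts on the open torus $T$ by
$x\mapsto a_\sigma\varphi_\sigma(x)$, where $a_\sigma\in T$ and
$\varphi_\sigma$ is a group automorphism. We have
$a_{\sigma\tau}=a_\sigma\varphi_\sigma(a_\tau)$, so $b=\prod_\tau a_\tau$
satisfies $b=a_\sigma^{|G|}\varphi_\sigma(b)$. Hence the map
$x\mapsto b^{-1}x^{|G|+1}$ commutes with $G$. Being a power map followed
by a translation, it extends to $Y$. It descends to an endomorphism of
$Y/G$ of degree $(|G|+1)^2$.
\end{proof}

\begin{proposition}\label{toric}
The surface $X$ is a toric quotient in each of the following cases:
\begin{enumerate}[(a)]
\item $dt\geq7$;
\item $d=6$ and $t=1$;
\item $d=1$, $t=6$, and $X$ contains a line of nodal type.
\end{enumerate}
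\end{proposition}
\begin{proof}
By Kummer theory, the torsion subgroup of $\Cl X=\Pic X^0$ defines a
connected \'etale Galois cover of $X^0$ whose group $G$ is abelian of
order $t$. Let $Y$ be the normalization of $X$ in this cover. Then $X=Y/G$
and $G$ acts freely in codimension one, so $Y$ is a Gorenstein del Pezzo
surface with $K_Y^2=dt$. We claim that its minimal resolution
$\widetilde Y$ is toric.

In case (a), $\widetilde Y$ is $\P^1\times\P^1$, $\F_2$, or a blowup of
$\P^2$ at no more than two points. All of these are toric.

In case (b), $\widetilde Y=\Xt$ has three $(-2)$-curves. The only possible
classes are $H-E_1-E_2-E_3$ and $E_i-E_j$ with $i<j$. Distinct curves
intersect nonnegatively, so the three classes are those in \eqref{base}.
Thus the three centers of blowup are infinitely near points along a
straight line in $\P^2$, and each blowup is toric.

In case (c), the preimage of the nodal line lies in the smooth locus of
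$Y$. It is ample, hence connected, and it is \'etale of degree $6$ over
the line. So it is a hexagon of smooth rational curves of degree $1$, that
is, of $(-1)$-curves. Since $\widetilde Y$ has Picard rank $4$,
contracting three alternate sides gives $\P^2$, and the other sides become
a triangle. Thus $\widetilde Y$ is the blowup of the three vertices.

The claim follows, and so the anticanonical model $Y$ is toric. It remains
to choose a torus compatible with $G$. The linear algebraic group $\Aut Y$
has rank $2$; take a maximal compact subgroup containing $G$. A theorem of
Borel and Serre \cite[Th\'eor\`eme 1]{BS} says that a finite abelian (even
supersolvable) subgroup of a compact Lie group normalizes a maximal torus.
The Zariski closure of such a torus is a two-dimensional algebraic torus
acting faithfully on $Y$ and normalized by $G$. It makes $Y$ a toric
surface whose open orbit is preserved by $G$.
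\end{proof}

\section{Riemann--Hurwitz for special lines}\label{sec:RH}

Let $f$ be an endomorphism of $X$ of degree $>1$. Then $f^*$ multiplies
numerical classes by $q=\sqrt{\deg f}>1$, so $f$ is finite. Its
ramification divisor $R_f\sim K_X-f^*K_X$ is an effective Cartier divisor
of degree $(q-1)d$. Put
\[ h=f\circ\pi\colon\Xt\to X,\qquad R=\pi^*R_f\sim K_{\Xt}-h^*K_X . \]
Since $\pi$ is crepant, $R$ is cut out on $h^{-1}(X^0)$ by the Jacobian of
$h$.

\begin{lemma}\label{key}
If $C$ is a special line, every component of $f^{-1}(C)$ is a line.
\end{lemma}
\begin{proof}
Let $\Gamma\subset\Xt$ be the strict transform of a component. Write
$m\geq1$ for its degree, $\gamma$ for the genus of its normalization
$\Gamma^\nu$, and $e$ for the ramification index of $h$ along it. Then
$R'=R-(e-1)\Gamma$ is effective and does not contain $\Gamma$. Let
$g\colon\Gamma^\nu\to\P^1$ be the map induced on normalizations, $k$ its
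degree, and $k_a$ its local degree at $a\in\Gamma^\nu$. By the projection
formula,
\begin{equation}\label{RG}
R\cdot\Gamma=k-m .
\end{equation}
The fiber over $\infty$ contributes at most $k-1$ to the ramification of
$g$, so Riemann--Hurwitz gives
\begin{equation}\label{RH}
\sum_{g(a)\neq\infty}(k_a-1)\geq k-1+2\gamma .
\end{equation}

We compare these locally. Each $a\in\Gamma^\nu$ determines an analytic
branch $\beta_a=\{u=0\}$ of $\Gamma$. Suppose $g(a)\neq\infty$. Since $C$
is special, $X$ has local coordinates $x,y$ at $\nu(g(a))$ in which the
branch of $C$ determined by $g(a)$ is $\{y=0\}$. Pull $x$ and $y$ back by
$h$. Then $x$ vanishes to order $k_a$ at $a$, and $y=u^ew$ with $w$ not
divisible by $u$. Hence
\[ dx\wedge dy=u^{e-1}\,(ew\,dx\wedge du+u\,dx\wedge dw). \]
Take local coordinates $z_1,z_2$ on $\Xt$ and a parameter $s$ at $a$.
Along $\beta_a$ we have
$(\partial u/\partial z_2,-\partial u/\partial z_1)
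=\lambda(s)\,(dz_1/ds,dz_2/ds)$, where $\lambda$ is holomorphic: by the
local adjunction formula it generates the conductor of $\beta_a$. So the
coefficient of $dx\wedge du$ restricts to $\lambda\,dx/ds$, which vanishes
to order at least $k_a-1$. In terms of local intersection numbers,
\begin{equation}\label{local}
\bigl(R-(e-1)\beta_a\bigr)\cdot\beta_a\ \geq\ \dv(w)\cdot\beta_a+k_a-1
\qquad\text{if } g(a)\neq\infty .
\end{equation}

For every $a$, the left side equals
$R'\cdot\beta_a+(e-1)(\Gamma-\beta_a)\cdot\beta_a$ and is nonnegative. By
the genus formula,
\[ \sum_a(\Gamma-\beta_a)\cdot\beta_a\leq2p_a(\Gamma)-2\gamma
=\Gamma^2-(m-2+2\gamma). \]
Also $R'\cdot\Gamma=k-m-(e-1)\Gamma^2$ by \eqref{RG}. Summing over all $a$
and using \eqref{RH} and \eqref{local}, we get
\[ k-m-(e-1)(m-2+2\gamma)\geq k-1+2\gamma . \]
This says $e(m-2+2\gamma)\leq-1$. Therefore $m=1$ and $\gamma=0$.
\end{proof}

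\begin{proposition}\label{obstruction}
If $X$ has an endomorphism of degree $>1$, then it contains at most $d$
special lines, and no line of affine type.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of components of $f^{-n}(C)$, for all $n\geq0$ and
all special lines $C$. It is finite, by Lemma \ref{hodge} and Lemma
\ref{key} applied to the iterates of $f$. The curves that $f$ maps onto
members of $\Sigma$ form a subset of $\Sigma$, and this subset surjects
onto $\Sigma$. So it is all of $\Sigma$, and $f$ permutes it. After
replacing $f$ by an iterate, we have $f^{-1}(C)=C$, hence $f^*C=qC$, for
every special line $C$. Each special line then has multiplicity $q-1$ in
$R_f$. Since $R_f$ has degree $(q-1)d$, there are at most $d$ of them.

Suppose $C$ has affine type. Write $R_f=(q-1)C+\Delta$ and
$\pi^*C=\Gamma+F$, where $\Gamma$ is the strict transform. The divisors
$\pi^*\Delta$ and $F$ are effective, with rational coefficients, and do
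not contain $\Gamma$. Apply the proof of Lemma \ref{key} to this $\Gamma$,
for which $e=q$ and $m=1$. Now $\Gamma$ has just one branch at each point,
and $y$ is a local equation for all of $C$. So in \eqref{local} we have
\[ \dv(w)=qF,\qquad R-(q-1)\beta_a=\pi^*\Delta+(q-1)F, \]
and it follows that $\pi^*\Delta\cdot\beta_a\geq k_a-1$ whenever
$g(a)\neq\infty$. Thus $\Delta\cdot C\geq k-1$ by \eqref{RH}. On the other
hand, \eqref{RG} gives $\Delta\cdot C=k-1-(q-1)C^2$. This is a
contradiction, because $C^2>0$ on a surface of rank $1$.
\end{proof}

\section{Finding special lines}\label{sec:find}

\begin{proposition}\label{higher}
If $2\leq d\leq5$ and $dt\leq6$, then $X$ contains a line of affine type.
\end{proposition}
\begin{proof}
We first claim that $N=N_1\oplus N_2$, where $N_1$ is $0$, $A_1$ or $A_2$
and $N_2$ is irreducible. If $t=1$, then $N=\Lambda$ is irreducible.
Otherwise $(d,t)$ is $(2,2)$, $(3,2)$ or $(2,3)$, so $N$ has rank $6$ or
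$7$ and, by \eqref{disc}, discriminant $2\cdot2\cdot2$, $2\cdot2\cdot3$ or
$2\cdot3\cdot3$. If $N$ had more than two summands, it would have exactly
three, with these primes as discriminants. Each would have rank at most
$5$, hence be $A_1$ or $A_2$, and the total rank would be at most $5$. If
$N$ had two summands, both of rank at least $3$, it would be $2A_3$,
$A_3+A_4$ or $A_3+D_4$, of discriminant $16$ or $20$. This proves the
claim.

Next we find a class $\ell$ of degree $1$ with $\ell^2=-1$ and
$\ell\perp N_1$. If $N_1=0$, take $E_r$. Otherwise $r\geq6$. The one or
two $(-2)$-curves in $N_1$ are a base for the roots of $\Lambda$ in their
linear span, so they extend to a base of $\Lambda$
\cite[VI, \S1.7]{Bourbaki}. An element of the Weyl group, which acts on
$\Pic\Xt$ by isometries fixing $K_{\Xt}$, carries this base to
\eqref{base}. Two roots in \eqref{base} involve at most five of the $E_i$,
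so we may take for $\ell$ the preimage of a remaining $E_i$.

By Riemann--Roch, $\ell$ is effective. As it has degree $1$, Lemma
\ref{hodge} shows that $\ell\sim L+Z_1+Z_2$ with $L$ a $(-1)$-curve and
$Z_i\in N_i$. From $\ell\cdot Z_1=0$ we get $(L+Z_1)^2=-1-Z_1^2$. This is
at most $0$ by Lemma \ref{hodge}, and $N_1$ is even and negative definite,
so $Z_1=0$. Hence $L\perp N_1$. Finally, let $Z$ be the sum of the
$(-2)$-curves in $N_2$. Then $Z^2=-2$, and $2L\cdot Z-3=(L+Z)^2\leq0$
gives $L\cdot Z\leq1$. So $L$ meets the exceptional locus of $\pi$ in at
most one point, and $\pi(L)$ has affine type.
\end{proof}

In degree $1$ we use the count of singular fibers familiar from
Beauville's work on semistable elliptic surfaces \cite{Beauville}.

\begin{proposition}\label{one}
Suppose that $d=1$, and that $X$ has no line of affine type and at most
one line of nodal type. Then either $t\geq7$, or $t=6$ and $X$ has a line
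of nodal type.
\end{proposition}
\begin{proof}
Members of $|-K_X|$ are Cartier divisors, so their smooth points lie in
$X^0$. A cuspidal member would therefore be a line of affine type. Hence
all singular members are nodal, and the singular fibers of the elliptic
surface have Kodaira types $I_{n_1},\dots,I_{n_j}$. Then
$N=\bigoplus A_{n_i-1}$. The Euler number of the elliptic surface gives
$\sum n_i=12$, and the rank of $N$ gives $\sum(n_i-1)=8$. So $j=4$, and by
\eqref{disc}
\[ n_1+n_2+n_3+n_4=12,\qquad n_1n_2n_3n_4=t^2 . \]
The fibers with $n_i=1$ correspond to the lines of nodal type. If there is
none, then $t^2\geq2\cdot2\cdot2\cdot6=48$. If there is exactly one, then
$t^2\geq1\cdot2\cdot2\cdot7=28$.
\end{proof}

To sum up, suppose that $X$ has an endomorphism of degree $>1$. By
Proposition \ref{obstruction}, it has no line of affine type and at most
$d$ special lines. Therefore:
\begin{itemize}
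\item if $d\geq6$, we are in case (a) or (b) of Proposition \ref{toric};
\item if $2\leq d\leq5$, we are in case (a), by Proposition \ref{higher};
\item if $d=1$, we are in case (a) or (c), by Proposition \ref{one}.
\end{itemize}
In each case $X$ is a toric quotient. Together with Proposition
\ref{easy}, this proves Theorem \ref{main}.

\end{document}
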